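\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dyes}{\mathcal{D}^{+}}
\newcommand{\Dno}{\mathcal{D}^{-}}
\newcommand{\Bad}{\mathsf{BAD}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\HSD}{\mathsf{HiddenString}^{\diamond}}
\newcommand{\rev}[1]{#1^{\mathsf{rev}}}

\title{A Single Shift Suffices:\\
A Short Proof of the Lower Bound for Testing Dyck Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the number of queries needed to test whether a word is correctly
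parenthesized. Jackman, Palit, and Raskhodnikova and, independently, Strauss
recently proved that testing the Dyck language $D_m$ takes $\Omega(n^{2/5})$
queries for every $m\ge2$. Both proofs scramble the alignment of two strings
and then bound the progress that an adaptive tester makes in recovering it.

We give a short, self-contained proof in which there is no progress to bound.
Our positive instances consist of a random string and a shifted copy of it.
The string fades gradually into dummy symbols at both ends, so $q$ queries do
not notice that it has moved by much less than $n/\sqrt q$. The same queries
compare the two copies at only $q^2$ shifts. A tester therefore needs
$q^2=\Omega(n/\sqrt q)$, that is, $q=\Omega(n^{2/5})$.

The same construction yields the $\Omega(n^{1/2})$ bound for nonadaptive
testers, as well as both bounds for the Hidden String language.
\end{abstract}

\section{Introduction}\label{sec:intro}

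A property tester \cite{RS96,GGR98} for a language reads a few symbols of a
word and must tell members of the language from words that are far from all
members. Alon, Krivelevich, Newman, and Szegedy \cite{AKNS00} showed that a
constant number of queries suffices for regular languages and for the language
$D_1$ of balanced parentheses of one type, but not for $D_2$. For the languages
$D_m$ with $m\ge2$ types, Parnas, Ron, and Rubinfeld \cite{PRR03} placed the
exponent of the query complexity between $1/11$ and $2/3$. Fischer, Magniez,
and Starikovskaya \cite{FMS18} narrowed this range to $[1/5,2/5]$. The exponent
was finally shown to be $2/5$ by Jackman, Palit, and Raskhodnikova \cite{JPR26}
and by Strauss \cite{Str26}.

Most of the effort in these two proofs goes into controlling what an adaptive
tester has learned partway through its execution. We show that this effort can
be avoided by choosing different hard instances.

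\subsection{Our results}\label{sec:results}

Our contribution is a new proof of the following theorem. Throughout,
$\eps_0=1/2000$, testers may have two-sided error, and all implied constants are
absolute.

\begin{theorem}[Dyck language lower bound \cite{JPR26,Str26}]\label{thm:dyck}
Let $m\ge2$ and $0<\eps\le\eps_0$. On inputs of even length $n$, every
$\eps$-tester for $D_m$, adaptive or not, makes $\Omega(n^{2/5})$ queries.
\end{theorem}

Odd lengths are excluded only because $D_m$ has no words of odd length. Two
companion results follow from the same instances with little extra work.

\begin{theorem}[Nonadaptive lower bound \cite{JPR26,Str26}]\label{thm:dyck-na}
Let $m\ge2$ and $0<\eps\le\eps_0$. On inputs of even length $n$, every
nonadaptive $\eps$-tester for $D_m$ makes $\Omega(n^{1/2})$ queries.
\end{theorem}

\paragraph{Linear languages.}
Let $\HSD$ be the language of the deterministic linear grammar
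$S\to\star S\mid 0^HS0\mid 1^HS1\mid\diamond$. It was introduced in
\cite{JPR26} as an example of a very simple context-free language that is hard
to test.

\begin{theorem}[Hidden String lower bound \cite{JPR26}]\label{thm:hs}
Let $0<\eps\le\eps_0$. On inputs of length $n$, every $\eps$-tester for $\HSD$
makes $\Omega(n^{2/5})$ queries, and every nonadaptive one makes
$\Omega(n^{1/2})$ queries.
\end{theorem}

\subsection{Our techniques}\label{sec:techniques}

As in \cite{PRR03,FMS18}, we encode two strings $x,y$ over $\{0,1,\star\}$ as a
word of parentheses that is balanced whenever $x$ and $y$ agree after their
stars are deleted. In our positive instances, $x$ is a random string $z$ padded
with stars, and $y$ is the same string moved $s$ places to the right, for a
random $s\in\{1,\dots,\ell\}$. In our negative instances, $x$ and $y$ are
independent.

\paragraph{Guessing the shift.}
A tester sees a dependence between $x$ and $y$ only if it reads a
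\emph{matching pair} $x[i],y[i+s]$. A set of $q$ positions contains a matching
pair for at most $q^2$ values of $s$. So a tester that knows nothing about $s$
needs $\Omega(\sqrt\ell)$ queries.

\paragraph{Hiding the shift.}
If $z$ were a string of bits, binary search would find where it starts in $y$
and so reveal $s$. The one new idea is to blur the ends of $z$. The density of
bits in $z$ rises smoothly from $0$ to $1$ over $\Theta(n)$ positions, stays at
$1$ for a while, and falls smoothly back to $0$. A shift by $s$ then changes the
distribution of each symbol by $O(s/n)$ in Hellinger distance. Since the symbols
of $z$ are independent, noticing the shift is as hard as noticing that a coin has
bias $O(s/n)$, even for an adaptive algorithm.

Together, these observations bound the advantage of any $q$-query algorithm by
\[
  O\!\left(\frac{q^2}{\ell}+\frac{\ell\sqrt q}{n}\right).
\]
Taking $\ell$ to be a large constant times $q^2$ gives $q=\Omega(n^{2/5})$.

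\subsection{Related work}\label{sec:related}

\paragraph{The earlier proofs.}
The closest works are \cite{JPR26} and \cite{Str26}, which both build on
\cite{PRR03,FMS18}. They cut the input into blocks with random numbers of stars,
so that the alignment performs a random walk. There a tester can find matching
pairs near the ends and use them to find others further in. Both papers
therefore track the deepest matching pair found so far. They give special
treatment to queries crowded near it, control the conditioning caused by pairs
that failed to match, apply an anti-concentration inequality, and sum the
expected progress over the execution. In our instances the alignment is a single
number, and the tester is unlikely to find any matching pair. None of these
steps is needed, and we use no result from those papers. The results of
\cite{JPR26} on excursion languages and the testers of \cite{Str26} are outside
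our scope.

\paragraph{Borrowed ideas.}
The encoding by parentheses comes from \cite{PRR03,FMS18}. Combining a random
offset with a count of pairs of queries is a known technique: see the
$\Omega(\sqrt n)$ bound for a context-free language in \cite{AKNS00} and the
edit distance lower bound of Batu et al.\ \cite{BEK03}. Hellinger distance is a
standard tool for query lower bounds; see Bar-Yossef, Kumar, and Sivakumar
\cite{BKS01}. Writing a probability as $\sin^2\theta$ is the classical arcsine
transformation of statistics.

\subsection{Open questions}\label{sec:open}

For constant $\eps$ and every $\delta>0$, the language $D_m$ can be tested with
$O(n^{2/5+\delta})$ adaptive queries \cite{FMS18} or $O(n^{1/2+\delta})$
nonadaptive queries \cite{Str26}. Can the factors $n^{\delta}$ be replaced by
constants?

\subsection{Organization}\label{sec:organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:shift} defines the
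hard pairs of strings and shows that they are indistinguishable.
Section~\ref{sec:dyck} deduces Theorems~\ref{thm:dyck} and~\ref{thm:dyck-na},
and Section~\ref{sec:linear} deduces Theorem~\ref{thm:hs}. The appendices recall
Yao's principle and two textbook inequalities, with proofs.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For a word $w$, we write $w[i]$ for its $i$th
symbol, $\rev w$ for its reverse, and $w^j$ for $j$ copies of it. Concatenation
is denoted by $\circ$. For $x\in\{0,1,\star\}^*$, let $T(x)$ be $x$ with its
stars deleted. The total variation distance between distributions $P,Q$ on a
finite set is
$\tv(P,Q)=\max_E\,(Q(E)-P(E))=\frac12\sum_\tau|P(\tau)-Q(\tau)|$.

\begin{definition}[$\eps$-far, $\eps$-tester]
A word of length $n$ is \emph{$\eps$-far} from a language $L$ if it differs in
at least $\eps n$ positions from every word of $L$ of length $n$. An
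\emph{$\eps$-tester} for $L$ is a randomized algorithm that queries symbols of
its input, accepts each word of $L$ with probability at least $2/3$, and rejects
each $\eps$-far word with probability at least $2/3$. It is \emph{nonadaptive}
if it chooses all its queries before seeing any answer.
\end{definition}

An $\eps$-tester with $\eps\le\eps_0$ is also an $\eps_0$-tester, so we only
consider $\eps=\eps_0$.

\begin{definition}[Dyck languages]
The language $D_m$ consists of the correctly nested words over $m$ types of
parentheses. We write the first two types as \texttt{()} and \texttt{[]}. The
\emph{mirror image} $\overline w$ is obtained by reversing $w$ and exchanging
the opening and closing parentheses of each type.
\end{definition}

In a word of $D_m$, each parenthesis has a \emph{partner} of the same type, and
the pairing depends only on which positions hold opening parentheses. Deleting a
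pair of partners, or inserting \texttt{()} anywhere, gives another word of
$D_m$.

\section{Lower bounds for Dyck-$m$ and Hidden String}\label{sec:lb}

\subsection{Lower bound for shifted strings}\label{sec:shift}

We first construct distributions on pairs $(x,y)$ of strings in
$\{0,1,\star\}^{4k}$, where $k$ is a positive integer.

\begin{definition}[$\Dyes_s$ and $\Dno_s$]\label{def:dist}
For $i\in\mathbb Z$, define an angle $\theta_i\in[0,\pi/2]$ and a distribution
$\mu_i$ on $\{0,1,\star\}$ by
\[
  \theta_i=\frac{\pi}{2k}\max\bigl\{0,\min\{i,\,k,\,3k-i\}\bigr\},\qquad
  \mu_i(\star)=\cos^2\theta_i,\qquad
  \mu_i(0)=\mu_i(1)=\tfrac12\sin^2\theta_i .
\]
Draw $z$ and $z'$ independently from $\mu_1\times\dots\times\mu_{3k}$. For
$s\in\{0,\dots,k\}$, let
\begin{align*}
  \Dyes_s:&\quad x=z\circ\star^k,\qquad y=\star^s\circ z\circ\star^{k-s};\\
  \Dno_s:&\quad x=z\circ\star^k,\qquad y=\star^s\circ z'\circ\star^{k-s}.
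\end{align*}
For $\ell\in[k]$, let $\Dyes_{[\ell]}$ and $\Dno_{[\ell]}$ be the mixtures
obtained by choosing $s$ uniformly from $[\ell]$.
\end{definition}

Outside $[3k]$, the distribution $\mu_i$ is concentrated on $\star$. Hence, under
both $\Dyes_s$ and $\Dno_s$, we have $x[i]\sim\mu_i$ and $y[i]\sim\mu_{i-s}$ for
all $i\in[4k]$. Under $\Dno_s$, all $8k$ symbols are independent. The substring
$x[k+1]\cdots x[2k]$ is uniform in $\{0,1\}^k$, and we call it the
\emph{plateau}.

Fix a deterministic algorithm $\cA$ that makes $q\ge1$ queries to $(x,y)$.
Without loss of generality, it always queries exactly $q$ distinct positions. Its
\emph{advantage} on two distributions is the absolute difference between its
acceptance probabilities on them. A \emph{transcript} is the sequence of queries
and answers in a run of $\cA$. Let $P^+_s$ and $P^-_s$ be the distributions of
the transcript under $\Dyes_s$ and $\Dno_s$.

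\begin{definition}[Bad event]
Let $\Bad_s$ be the set of transcripts in which, for some $i$, both $x[i]$ and
$y[i+s]$ are queried.
\end{definition}

Each pair of queries accounts for at most one shift, so
\begin{equation}\label{eq:count}
  \text{every transcript belongs to $\Bad_s$ for at most $q^2$ values of $s$.}
\end{equation}

\begin{lemma}\label{lem:bad}
For all $s\in[k]$, we have $\tv(P^+_s,P^-_s)\le P^-_s(\Bad_s)$.
\end{lemma}

\begin{proof}
A transcript $\tau$ occurs exactly when the $q$ positions that it lists hold the
symbols that it lists. If $\tau\notin\Bad_s$, then no two of these positions are
copies of the same coordinate of $z$. Their contents are therefore independent
under both $\Dyes_s$ and $\Dno_s$, with the same marginals, and
$P^+_s(\tau)=P^-_s(\tau)$. Thus $P^-_s(E)-P^+_s(E)\le P^-_s(\Bad_s)$ for every
set $E$ of transcripts.
\end{proof}

\subsubsection{Nonadaptive lower bound}

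\begin{theorem}[Shifted strings, nonadaptive]\label{thm:shift-na}
If $\cA$ is nonadaptive and $q\le(k/5)^{1/2}$, then its advantage on
$\Dyes_{[k]}$ and $\Dno_{[k]}$ is at most $1/5$.
\end{theorem}

\begin{proof}
All transcripts list the same positions. By \eqref{eq:count}, the set $\Bad_s$
is empty for all but at most $q^2$ shifts. When it is empty, $P^+_s=P^-_s$ by
Lemma~\ref{lem:bad}. So the advantage is at most $q^2/k\le1/5$.
\end{proof}

\subsubsection{Adaptive lower bound}

\begin{theorem}[Shifted strings, adaptive]\label{thm:shift}
Let $q\le(k/400)^{2/5}$ and $\ell=10q^2$, so that $\ell\le k$. Then the advantage
of $\cA$ on $\Dyes_{[\ell]}$ and $\Dno_0$ is at most $1/5$.
\end{theorem}

The only additional ingredient is that, when $x$ and $y$ are independent, a small
shift of $y$ goes unnoticed.

\begin{lemma}\label{lem:fade}
For all $s\in[k]$, we have $\tv(P^-_s,P^-_0)\le 2s\sqrt q/k$.
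\end{lemma}

\begin{proof}
We use the Hellinger affinity $F(P,Q)=\sum_\tau\sqrt{P(\tau)Q(\tau)}$. Let
$\phi=\pi s/(2k)\le\pi/2$. Since $|\theta_{i-s}-\theta_i|\le\phi$ for every $i$,
\[
  F(\mu_{i-s},\mu_i)
  =\cos\theta_{i-s}\cos\theta_i+\sin\theta_{i-s}\sin\theta_i
  =\cos(\theta_{i-s}-\theta_i)\ge\cos\phi .
\]
So at every position of $y$, the marginals of $\Dno_s$ and $\Dno_0$ have affinity
at least $\cos\phi$. At every position of $x$, they have affinity $1$.

Let $F_j$ be the affinity between the distributions of the first $j$ answers
under $\Dno_s$ and $\Dno_0$, so that $F_0=1$. Consider a sequence of $j<q$
answers, with probabilities $p$ and $p'$. It determines the next queried
position, whose marginals we call $\nu$ and $\nu'$. Both $\Dno_s$ and $\Dno_0$
are product distributions, so the extensions of this sequence contribute
\[
  \sum_{a\in\{0,1,\star\}}\sqrt{p\,\nu(a)\cdot p'\,\nu'(a)}
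  =\sqrt{pp'}\,F(\nu,\nu')\ge\sqrt{pp'}\cos\phi
\]
to $F_{j+1}$. Summing over all sequences gives $F_{j+1}\ge F_j\cos\phi$, and hence
$F_q\ge\cos^q\phi$. By the inequality $\tv^2\le1-F^2$
(Claim~\ref{clm:hellinger}),
\[
  \tv(P^-_s,P^-_0)^2\le1-(1-\sin^2\phi)^q\le q\sin^2\phi\le q\,(2s/k)^2 .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $\delta=2\ell\sqrt q/k=20q^{5/2}/k\le1/20$. For every $s\in[\ell]$,
Lemma~\ref{lem:fade} gives $\tv(P^-_s,P^-_0)\le\delta$. Using this twice,
together with Lemma~\ref{lem:bad} and the triangle inequality, we get
\[
  \tv(P^+_s,P^-_0)\le P^-_s(\Bad_s)+\delta\le P^-_0(\Bad_s)+2\delta .
\]
The distribution $P^-_0$ does not depend on $s$, so \eqref{eq:count} gives
$\sum_{s\in[\ell]}P^-_0(\Bad_s)\le q^2$. Averaging over $s\in[\ell]$ bounds the
advantage by $q^2/\ell+2\delta\le1/5$.
\end{proof}

\subsection{Implications for Dyck languages}\label{sec:dyck}

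To pass to parentheses, we apply the following map from \cite{PRR03,FMS18} to
each symbol:
\[
  \rho(0)=\texttt{((}\,,\qquad
  \rho(1)=\texttt{[[}\,,\qquad
  \rho(\star)=\texttt{()}\,.
\]
The plateau alone makes the negative instances far from $D_m$, whatever
surrounds it.

\begin{lemma}\label{lem:far}
Let $m\ge2$, and fix words $\alpha,\beta$ of parentheses with
$N:=|\alpha|+2k+|\beta|\le50k$. For uniform $r\in\{0,1\}^k$, the word
$w_r=\alpha\circ\rho(r)\circ\beta$ is $\eps_0$-far from $D_m$ with probability
at least $1-2^{-k/3}$.
\end{lemma}

\begin{proof}
Say that a set $S\subseteq[N]$ \emph{repairs} $r$ if $|S|\le2\eps_0N$ and deleting
the positions in $S$ from $w_r$ leaves a word of $D_m$. If $w_r$ differs from some
$w'\in D_m$ in fewer than $\eps_0N$ positions, then these positions and their
partners in $w'$ form a set that repairs $r$. So it suffices to count the strings
$r$ that can be repaired.

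Suppose that $S$ repairs both $r$ and $r'$. Since $\rho(r)$ and $\rho(r')$ consist
of opening parentheses, the two words left after the deletion have the same
closing parentheses in the same positions. In a word of $D_m$, these determine the
pairing, and hence the types of all opening parentheses. The two words are
therefore equal. Consequently, $r$ and $r'$ can differ only in bits whose two
positions both lie in $S$, and there are at most $\eps_0N$ such bits. Thus each
set repairs at most $2^{\eps_0N}$ strings.

There are at most $2^{h(2\eps_0)N}$ sets of size at most $2\eps_0N$, where $h$ is
the binary entropy (Claim~\ref{clm:entropy}). Since $h(2\eps_0)+\eps_0<0.012$, at
most $2^{0.012N}\le2^{0.6k}$ of the $2^k$ strings can be repaired.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:dyck} and~\ref{thm:dyck-na}]
Let $n$ be even and large, and let $k=\lfloor n/16\rfloor$. Define the word
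\[
  f(x,y)=\rho(x)\circ\overline{\rho(y)}\circ\rho(\star)^{(n-16k)/2}.
\]
It has length $n\le50k$, and each of its symbols depends on at most one position
of $(x,y)$.

Under $\Dyes_s$, we have $T(x)=T(y)=T(z)$. So $f(x,y)$ arises from the balanced
word $\rho(T(z))\circ\overline{\rho(T(z))}$ by inserting copies of \texttt{()},
and it belongs to $D_m$. Under $\Dno_s$, condition on all symbols outside the
plateau. The plateau remains uniform, so by Lemma~\ref{lem:far}, the word
$f(x,y)$ is $\eps_0$-far from $D_m$ with probability at least
$1-2^{-k/3}\ge9/10$. Both statements hold for every $s\in\{0,\dots,k\}$, and hence
also for mixtures over $s$.

By Yao's principle (Claim~\ref{clm:yao}), a $q$-query $\eps_0$-tester for $D_m$
yields a deterministic $q$-query algorithm with advantage greater than $1/5$ on
any pair of these positive and negative distributions. Theorem~\ref{thm:shift}
then forces $q>(k/400)^{2/5}=\Omega(n^{2/5})$. If the tester is nonadaptive,
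Theorem~\ref{thm:shift-na} forces $q>(k/5)^{1/2}=\Omega(n^{1/2})$.
\end{proof}

\subsection{Implications for linear languages}\label{sec:linear}

The words of $\HSD$ are exactly $H(u)\circ\diamond\circ\rev{T(u)}$ for
$u\in\{0,1,\star\}^*$, where $H$ replaces each bit $b$ by $b^H$ and keeps the
stars. Stars are not allowed after $\diamond$, so we turn the stars of $x$ and $y$
into zeros. We then compensate for the shift with complementary star patterns, a
device similar to the symmetric pairs of \cite{FMS18,JPR26}.

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
Let $n$ be large, and let $k=\lfloor(n-1)/20\rfloor$. Let $A$, $B$, and $C$ be the
symbol-by-symbol maps that send $(0,1,\star)$ to $(\star,\star,0)$,
$(0,0,\star)$, and $(0,1,0)$, respectively. Let $x'$ and $y'$ be the prefixes of
$x$ and $y$ of length $2k$. Define $g(x,y)=H(u)\circ\diamond\circ\rev v$, where
\[
  u=\star^{\,n-1-20k}\circ A(y')\circ B(x')\circ C(x)\circ A(x')\circ B(y'),
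  \qquad
  v=0^{2k}\circ C(y)\circ0^{2k}.
\]
This word has length $n$, and each of its symbols depends on at most one position
of $(x,y)$.

Under $\Dyes_s$, the string $y'$ arises from $x'$ by prepending $s$ stars and
dropping $s$ bits of the plateau. So $y'$ has exactly $s$ more stars than $x'$. It
follows that $A(y')\circ B(x')$ has $2k+s$ zeros and $A(x')\circ B(y')$ has $2k-s$
zeros. Hence $T(u)=0^{2k+s}\circ C(z)\circ0^{3k-s}=v$, and $g(x,y)\in\HSD$.

Now consider $\Dno_s$. Let $\psi$ send $b^H$ to $\rho(b)$ and $b$ to
$\overline{\rho(b)}$ for each bit $b$, and send both $\star$ and $\diamond$ to
\texttt{()}. This map takes $\HSD$ into $D_2$, doubles lengths, and at most doubles
Hamming distances. So $g(x,y)$ is $\eps_0$-far from $\HSD$ whenever $\psi(g(x,y))$
is $\eps_0$-far from $D_2$. Condition on all symbols outside the plateau $r$.
Since $A$ and $B$ treat the two bits alike, $\psi(g(x,y))$ has the form
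$\alpha\circ\rho(r)\circ\beta$ with $\alpha$ and $\beta$ fixed. Its length is
$2n\le50k$, so by Lemma~\ref{lem:far} it is $\eps_0$-far from $D_2$ with
probability at least $9/10$.

As before, Claim~\ref{clm:yao} and Theorems~\ref{thm:shift}
and~\ref{thm:shift-na} give the two bounds.
\end{proof}

\appendix

\section{Yao's principle}\label{sec:yao}

\begin{claim}\label{clm:yao}
Let $f$ map pairs $(x,y)$ to words of length $n$, so that each symbol of $f(x,y)$
depends on at most one fixed position of $(x,y)$. Suppose that $f(x,y)$ is always
in $L$ under a distribution $\Dyes$, and is $\eps$-far from $L$ with probability
at least $9/10$ under a distribution $\Dno$. If $L$ has an $\eps$-tester that
makes $q$ queries on words of length $n$, then some deterministic $q$-query
algorithm has advantage greater than $1/5$ on $\Dyes$ and $\Dno$. This algorithm
is nonadaptive if the tester is.
\end{claim}

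\begin{proof}
Run the tester on $f(x,y)$, answering each of its queries with at most one query
to $(x,y)$. It accepts with probability at least $2/3$ under $\Dyes$ and at most
$1/3+1/10$ under $\Dno$. The difference is at least $7/30>1/5$ on average over the
tester's coins, and therefore for some fixed choice of them.
\end{proof}

\section{Inequalities}\label{sec:ineq}

\begin{claim}\label{clm:hellinger}
For distributions $P,Q$ on a finite set, let $F=\sum_\tau\sqrt{P(\tau)Q(\tau)}$.
Then $\tv(P,Q)^2\le1-F^2$.
\end{claim}

\begin{proof}
Write $|P-Q|=|\sqrt P-\sqrt Q|\,(\sqrt P+\sqrt Q)$ pointwise. The Cauchy--Schwarz
inequality gives $4\,\tv(P,Q)^2\le(2-2F)(2+2F)$.
\end{proof}

\begin{claim}\label{clm:entropy}
Let $0<p\le1/2$ and $h(p)=-p\log_2p-(1-p)\log_2(1-p)$. At most $2^{h(p)N}$ subsets
of $[N]$ have size at most $pN$.
\end{claim}

\begin{proof}
Choose a random subset by including each element independently with probability
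$p$. Each set of size at most $pN$ is chosen with probability at least
$p^{pN}(1-p)^{(1-p)N}=2^{-h(p)N}$.
\end{proof}

\end{document}
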